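# Phase space curvature in spin-orbit coupled atoms beyond the adiabatic and semiclassical approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an atom with strong spin-orbit coupling that moves through a Zeeman texture, feels a weak force, and is weakly coupled to a drive or an environment. The texture need not be periodic or slowly varying, so the phase-space Berry curvature can be of order one. We construct dressed dispersion branches and prove that Heisenberg equations with operator-valued Berry curvatures hold with an exponentially small error for an exponentially long time. The exponent is obtained in closed form. It is the smaller of two tunneling actions, and resonant examples show that neither can be increased. We also bound the error of the undressed adiabatic equations. For the one-dimensional spiral we give an exact relation between the effective mass and the phase-space curvature.

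## I. Introduction

A spin that follows a field depending on position and momentum acts back on the orbital motion through Berry curvatures [1,2]. Ultracold atoms are a natural setting for this effect, since lasers can supply both spin-orbit coupling (SOC) and Zeeman textures [3].

Armaitis, Ruseckas, and Anisimovas [4] derived Heisenberg equations for such atoms that contain position-space, momentum-space, and phase-space curvature operators. Their derivation makes no semiclassical expansion, but it discards the coupling between the branches without an error estimate. Their example with phase-space curvature is evaluated semiclassically, to first order in the texture gradient. It thus remained open whether these equations describe the true motion when the curvature is not small.

Other approaches do not settle this question.

- Expansions in $\hbar$ [5], including the recent second-order theory of phase-space geometry [6], require slow textures.
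- The theory of Ref. [7] is nonperturbative in the velocity, but treats the orbital motion classically.
- Space-adiabatic perturbation theory gives rigorous errors of arbitrary order [8,9], and exponentially small ones for analytic data [10]. It needs a semiclassical symbol with separated eigenvalues. At strong SOC the leading symbol has a crossing at zero momentum.
- Exponential estimates [11] and precise exponents [12,13] are known for slowly driven systems and for semiclassical scattering.
- The nonperturbative leakage bounds of Ref. [14] concern bounded perturbations of a gapped operator. Here the kinetic energy is not even relatively bounded with respect to the spin-dependent term, and it makes the branches overlap in energy.

We obtain two main results. First, we construct branches whose mutual coupling is $e^{-S[1-o(1)]}$ or smaller, uniformly over all gapped analytic textures and all energies, with $S$ given by Eq. (2). The Heisenberg equations hold to this accuracy. Second, we show that both terms of $S$ are optimal. One of them has the form known for special fields from Landau-Zener tunneling [15] and from the dynamically assisted Schwinger effect [16]. The other is due to the kinetic energy.

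Section II specifies the model. Section III constructs the branches and derives the equations of motion. Section IV treats two resonant examples and harmonic traps. The spiral is discussed in Sec. V, and Sec. VI concludes.

## II. Spin-orbit coupling with a Zeeman texture

Take an atom of mass $m$ with SOC wavenumber $a$, and let $2\Delta$ be the gap of the spin-dependent part of its Hamiltonian. We measure energy in units of $\Delta$, time in units of $\hbar/\Delta$, and wavenumbers in units of $\kappa=m\Delta/\hbar^2a$. The Hamiltonian is

$$H=\frac{k^2}{2a}+D+W(r)+H_B+Y(r),\qquad D=\alpha\cdot k+v(r).\tag{1}$$

In dimension $d=1$, $\alpha=-\sigma_3$ gives equal Rashba-Dresselhaus coupling. In $d=2$, $\alpha=(-\sigma_2,\sigma_1)$ gives Rashba coupling. The operator $D$ is the term $\vec B\cdot\vec\sigma$ of Ref. [4], except that the Hermitian matrix $v$ may have a scalar part.

The environment has an arbitrary self-adjoint Hamiltonian $H_B$, and the self-adjoint coupling $Y(r)$ acts on it and on the spin. A time-dependent drive corresponds to $H_B=-i\partial_t$. We write $H_0=H-Y$ and $V=v+W$, and make three assumptions.

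1. The spectrum of $D$ avoids $(-1,1)$. The texture is analytic for $|\mathrm{Im}\,r|<\rho$, where $\|v\|\le M$.
2. The real potential $W$ obeys $|\nabla W|\le F$. It is analytic in the same tube, where $|\nabla W|\le MF$.
3. The operator $e^{iH_Bt}Y(r)e^{-iH_Bt}$ is analytic, with norm at most $\nu$, for $|\mathrm{Im}\,r|<\rho$ and $|\mathrm{Im}\,t|<\tau$.

For a closed system we set $\nu=0$ and $\tau=1/F$. The small parameter is $\epsilon=F+1/a+1/\tau+\nu$, which does not involve the texture gradient. The exponent is

$$S=\min\{2a\rho,S_F\},\qquad S_F=\int_{-1}^1\min\Big\{\frac{\sqrt{1-u^2}}F,\tau\Big\}du.\tag{2}$$

With $\gamma=F\tau$, one has $S_F=(\arcsin\gamma+\gamma\sqrt{1-\gamma^2})/F$ for $\gamma<1$, and $S_F=\pi/2F$ otherwise.

Fix any $0<\delta\le1/8$. Constants $C$ depend only on $\delta,M,\rho$, and $\epsilon$ is assumed to lie below a threshold depending on the same three numbers. Bounded commutators are computed on smooth, rapidly decaying states and extended by continuity.

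The bare branches are the spectral projectors $P=1(D>0)$ and $Q=1-P$. With $R_y=(D-iy)^{-1}$ we have $P=\frac12+\frac1{2\pi}\int R_y\,dy$, so that $[O,P]=-\frac1{2\pi}\int R_y[O,D]R_y\,dy$. Since $\int\||D|^{1/2}R_y\psi\|^2dy=\pi\|\psi\|^2$, the Schwarz inequality gives

$$\|[O,P]\|\le\tfrac12\big\||D|^{-1/2}[O,D]|D|^{-1/2}\big\|,\qquad \big\||D|^{1/2}[O,P]\big\|\le\tfrac12\|[O,D]\|.\tag{3}$$

Let $X$ denote any component of $r$ or $k$, and let

$$B=[k^2/2a+W,D]=i\alpha\cdot\nabla W-\frac i{2a}\sum_j\{k_j,\partial_jv\}.$$

Both $B$ and $[X,B]$ have norm at most $C\epsilon$ after multiplication by $D^{-1}$ on either side. By interpolation, the same holds with $|D|^{-1/2}$ on both sides. Using also $[X,R_y]=-R_y[X,D]R_y$ and assumption 3, we obtain

$$\|[X,P]\|\le C,\qquad\|[H,P]\|+\|[X,[H,P]]\|\le C\epsilon.\tag{4}$$

By itself, this protects the branches only for times of order $1/\epsilon$.

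## III. General equations beyond the adiabatic approximation

At each energy we separate the branches by a dividing surface in phase space, a device familiar from rate theory [17]. We show that states of this energy have exponentially small weight on the surface. The estimates adapt Agmon's method [18] and its versions for spectral gaps [19] and for phase space [13].

### A. Coherent-state transformation

For $z=(x,\xi)$, let $c_z(r)=\pi^{-d/4}e^{-(r-x)^2/2+i\xi\cdot r}$ and $(T\psi)(z)=(2\pi)^{-d/2}\langle c_z|\psi\rangle$. Then $T^\dagger T=1$, and $G=TT^\dagger$ is a projector. Plancherel's theorem gives

$$\int|T\psi|^2d\xi=\int\frac{e^{-(r-x)^2}}{\pi^{d/2}}|\psi(r)|^2dr,\qquad\int|T\psi|^2dx=\int\frac{e^{-(k-\xi)^2}}{\pi^{d/2}}|\hat\psi(k)|^2dk.\tag{5}$$

We treat the spectral variable $\omega$ of $H_B$ as one more coordinate, and define $\mathrm{Op}(b)=T^\dagger bT$ for scalar functions $b(z,\omega)$.

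Call an operator *local* if it commutes with $H_B$ and its kernel is bounded by $Cn(z-z')$, where $n(z)=e^{-2|x|-(1-\delta/2)\rho|\xi|}$. We have

$$TV=(W(x)+K)T,\quad Tk=(\xi+K_1)T,\quad Tk^2=(\xi^2+2\xi\cdot K_1+K_2)T.\tag{6}$$

The kernels of $G$, $K_1$, and $K_2$ are Gaussians times polynomials in $z-z'$, up to phases, so these operators are local. The kernel of $K$ is $(2\pi)^{-d}\langle c_z|V-W(x)|c_{z'}\rangle$. Shifting the $r$ contour by $i(1-\delta/2)\rho$ along $\xi'-\xi$ shows that $K$ is local too.

Let $1_j$ project onto $j\le\tau H_B<j+1$. The same shift, combined with continuation to imaginary $t$, shows that $\mathcal Y=TYT^\dagger$ obeys

$$\|1_j\mathcal Y(z,z')1_l\|\le C\nu\,n(z-z')e^{-|j-l|}.\tag{7}$$

Put $\rho'=(1-\delta)\rho$ and $\tau'=(1-\delta)\tau$, and consider a bounded weight satisfying

$$|\varphi(z,\omega)-\varphi(z',\omega')|\le|x-x'|+\rho'|\xi-\xi'|+\tau'|\omega-\omega'|.\tag{8}$$

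By Young's inequality, local operators and $\mathcal Y/\nu$ remain bounded by $C$ after conjugation with $e^{\pm\varphi}$. This stays true if their kernels are multiplied by $|z-z'|$.

Finally, Eq. (6) gives $[V,\mathrm{Op}(b)]=T^\dagger(K^\dagger b-bK)T$ and $K^\dagger T=GKT$. Hence

$$[V,\mathrm{Op}(b)]=T^\dagger\big([K^\dagger,b]+[b,G]K\big)T,\tag{9}$$

which has norm at most $C\sup|\nabla_zb|$. The same bound holds for $v$ and $W$ separately.

### B. Dividing surface

Fix an energy $E$ and define

$$e=E-\omega-W(x),\qquad p=\sqrt{a^2+2ae_+},\qquad s=|\xi|-p,$$

where $e_\pm=\max(\pm e,0)$. When it acts on wavefunctions, $e$ means $E-H_B-W(r)$.

The matrix $\xi^2/2a+\alpha\cdot\xi-e$ has eigenprojectors $\pi_\pm=(1\pm\alpha\cdot\xi/|\xi|)/2$ and eigenvalues

$$\lambda_\pm=\frac{\xi^2}{2a}\pm|\xi|-e=\frac{(s\pm a)(|\xi|\pm a+p)}{2a}+e_-.\tag{10}$$

For $e>0$ the two energy shells thus lie at $s=\mp a$. Equation (6) yields the pointwise inequality

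$$|\lambda_\pm|\,|\pi_\pm T\psi|\le|T(H_0-E)\psi|+C(1+|\xi|/a)\,n*|T\psi|,\tag{11}$$

where $*$ is convolution in $z$.

Let $\vartheta(u)$ rise smoothly from $0$ for $u\le-1$ to $1$ for $u\ge1$. Set

$$\theta=\vartheta(e/\delta)\,\vartheta\big(-s/(\delta a)\big),\qquad\hat\theta_E=\mathrm{Op}(\theta).$$

The function $\theta$ equals $0$ or $1$ outside the layer

$$\mathcal L=\{|e|\le\delta,\ s\le\delta a\}\cup\{e\ge-\delta,\ |s|\le\delta a\}.$$

On this layer $|\xi|\le2p$, and $|\partial_ep|\le a/p$. Therefore $|\nabla_\xi\theta|\le C/a$ and $(1+|\xi|/a)|\partial_e\theta|\le C$. The flux through the layer is

$$[H,\hat\theta_E]=-\frac i2\sum_j\Big\{\frac{k_j}a+\alpha_j,\mathrm{Op}(\partial_{x_j}\theta)\Big\}+[V,\hat\theta_E]+T^\dagger[\mathcal Y,\theta]T.\tag{12}$$

Since $\nabla_x\theta=-\partial_e\theta\,\nabla W$, Eqs. (6) and (9) bound this operator and $[D,\hat\theta_E]$ by $C\epsilon$. By Eq. (3), $\|[P,\hat\theta_E]\|\le C\epsilon$ as well.

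### C. Tunneling estimate

Let $1_E$ be the spectral projector of $H$ onto $[E-\eta,E+\eta]$, with $\eta\le1$ to be chosen. We use the weight $\varphi=\max\{0,\varphi_1,\min(\varphi_2,\varphi_3)\}$, where

$$\begin{aligned}\varphi_1&=\rho'\min\{(1-\delta)a-|s|,\ 2a+8e/\delta^2\},\\ \varphi_2&=\min\Big\{\frac S2,\ \int_{|e|}^{1-\delta}\min\Big[\frac{\sqrt{(1-\delta)^2-u^2}}F,\tau'\Big]du\Big\},\\ \varphi_3&=\rho'[(2-\delta)a-|\xi|],\end{aligned}\tag{13}$$

and $\varphi_2=0$ for $|e|\ge1-\delta$. This weight is bounded. It satisfies Eq. (8) for small $\epsilon$, because $|\partial_e\varphi_1|\le8\rho/\delta^2$. With $L=a^{1/3}$, it has three further properties.

(a) For $|\xi|\le\delta a$ we have $\varphi=\varphi_2$, since there $\varphi_1\le0$ and $\varphi_3\ge a\rho$.

(b) If $\varphi>0$ and $|\xi|\ge L$, then $|\lambda_\pm|\ge\delta|\xi|/4$. When $\varphi_1>0$, this follows from the second form of Eq. (10), with $|s|<(1-\delta)a$ and $e_-<\delta^2a/4<\delta|\xi|/4$. Otherwise $|e|<1$ and $|\xi|<(2-\delta)a$, and it follows from the first form.

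(c) On $\mathcal L$ we have $\varphi\ge(1-4\delta)S/2$. On the second part of the layer, $\varphi_1\ge(1-2\delta)\rho'a$. On the first part, $|\xi|\le(1+2\delta)a$, so $\varphi_3\ge(1-3\delta)\rho'a$. There the integral in $\varphi_2$ is at least $(1-\delta)^2S_F/2-\delta\min(1/F,\tau)$, and $\min(1/F,\tau)\le2S_F/\pi$.

We now bound the finite number $N=\|e^\varphi T1_E\|$. Take a normalized $\psi=1_E\psi$. The vector $(H-E)\psi$ lies in the same window, so

$$\|e^\varphi T(H_0-E)\psi\|\le(\eta+C\nu)N.$$

Property (b) and Eq. (11) then control large momenta:

$$\|1_{|\xi|\ge L}\,e^\varphi T\psi\|\le1+CN/L.\tag{14}$$

For small momenta, let $b(\xi)$ decrease from $1$ at $|\xi|\le L$ to $0$ at $|\xi|\ge2L$, with slope at most $C/L$. Put $w=\mathrm{Op}(b)\psi$. Since $T\psi=Tw+G(1-b)T\psi$, property (a) and Eqs. (5) and (14) give

$$\|e^\varphi T\psi\|\le C\|e^{\varphi_2}w\|+C(1+N/L).\tag{15}$$

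With $f=e^{\varphi_2}-1$ we have the identity

$$D(fw)=(e-i\alpha\cdot\nabla\varphi_2)fw-i\alpha\cdot\nabla\varphi_2\,w+f(D-e)w.$$

On the support of $f$, the matrix in the first term has norm $(e^2+|\nabla\varphi_2|^2)^{1/2}\le1-\delta$. The gap gives $\|D(fw)\|\ge\|fw\|$, and therefore

$$\delta\|fw\|\le1+\|f(D-e)w\|.\tag{16}$$

This step uses only the gap of $D$, which is why the texture need not be slow.

The source in Eq. (16) is

$$(D-e)w=\mathrm{Op}(b)(H_0-E)\psi-\mathrm{Op}(b)\frac{k^2}{2a}\psi+[V,\mathrm{Op}(b)]\psi.\tag{17}$$

After multiplication by $e^{\varphi_2}$, the three terms are bounded by $C(\eta+\nu)N$, $CL^2N/a$, and $CN/L$. For the last one we use Eq. (9). A commutator with $b$ has a nonzero kernel only if one argument has $|\xi|\le2L$. There $\varphi_2=\varphi$, so Eq. (8) still controls the ratio of the weights.

Collecting terms gives $N\le C+C(\eta+\nu+1/L)N$. For a small fixed $\eta$ we conclude that $N\le C$, uniformly in $E$.

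Now insert $e^{-\varphi}e^\varphi$ on both sides of the phase-space kernels in Eq. (12). The derivatives of $\theta$ are supported in $\mathcal L$. A commutator with $\theta$ connects two points only if the segment between them meets $\mathcal L$. By (c), the weights at its ends then add up to at least $(1-4\delta)S$ minus the right-hand side of Eq. (8), and the decay of the kernel absorbs this loss. For $\mathcal Y$ the argument applies to each block in Eq. (7), within which $\varphi$ varies by less than one. Thus

$$\|1_E[H,\hat\theta_E]1_E\|\le Ce^{-(1-4\delta)S}.\tag{18}$$

### D. Comparison with the bare branches

We next show that

$$\|(\hat\theta_E-P)1_E\|\le C\epsilon.\tag{19}$$

Write $\hat\theta_E-P=Q\hat\theta_E-P(1-\hat\theta_E)$ and consider the first term. Put $N'=\|Q\hat\theta_E1_E\|$, $u=Q\hat\theta_E\psi$, and $u'=(H_0-E)u$. The commutator bounds above give $\|u'\|\le\eta N'+C\epsilon$.

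We have $(1-\hat\theta_E)\hat\theta_E=\mathrm{Op}(\theta-\theta^2)+O(\epsilon)$. The function $\theta-\theta^2$ is supported in $\mathcal L$, where $T\psi$ is exponentially small, since $S\ge1/(C\epsilon)$. Commuting $Q$ through $\hat\theta_E$ gives $\|(1-\hat\theta_E)u\|\le C\epsilon$, and so

$$\|u\|^2\le\|\theta^{1/2}Tu\|^2+C\epsilon\|u\|.\tag{20}$$

We split $\theta^{1/2}Tu$ into three parts and abbreviate $\epsilon'=F+1/L$.

*Large momenta, lower helicity.* On the support of $\theta$ with $|\xi|\ge L$, Eq. (10) gives $\lambda_-\le-|\xi|/4$. By Eq. (11), the norm of $\pi_-Tu$ there is at most $C(\|u'\|+\|u\|)/L$.

*Large momenta, upper helicity.* Let $P_0=1(\alpha\cdot k\ge L/2)$. We use the Davis-Kahan bound [20]: if self-adjoint operators satisfy $A\ge\ell>0$ and $A'\le0$, then $\|O\|\le\|AO-OA'\|/\ell$. It gives $\|P_0Q\|\le2M/L$. Also, $\|\pi_+(\xi)(1-P_0(k))\|\le2|\xi-k|/L$ for $|\xi|\ge L$. By Eq. (5), this part has norm at most $C\|u\|/L$.

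*Small momenta.* Let $\zeta(e)$ rise smoothly from $0$ at $e\le-1/2$ to $1$ at $e\ge-1/4$. Put $Z=\zeta(e)\mathrm{Op}(b)$ and $u_0=Zu$. Equation (17) gives $\|(D-e)u_0\|\le\|u'\|+C\epsilon'\|u\|$. Moreover, $Pu_0=[P,Z]u$ and $\|[D,Z]\|\le C\epsilon'$. Using Eq. (3),

$$\langle u_0|e-D|u_0\rangle=\langle u_0|e+|D||u_0\rangle-2\||D|^{1/2}Pu_0\|^2\ge\tfrac12\|u_0\|^2-C\epsilon'^2\|u\|^2.$$

Hence $\|u_0\|\le C(\|u'\|+\epsilon'\|u\|)$. This bounds the third part, because $\|\zeta bT-TZ\|\le C\epsilon'$, and $\zeta b=1$ wherever $\theta\ne0$ and $|\xi|\le L$.

Equation (20) now yields $\|u\|\le C(\|u'\|+\epsilon)$, that is, $N'\le C\eta N'+C\epsilon$. Decreasing $\eta$ once more, we find $N'\le C\epsilon$.

The term $P(1-\hat\theta_E)$ is treated in the same way with reversed signs. On the support of $1-\theta$ one has $\lambda_+\ge|\xi|/4$ for $|\xi|\ge L$, and $e\le\delta$ for $|\xi|\le L$. This proves Eq. (19).

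### E. Dressed branches

Choose a real smooth function $g$ supported in $[-\eta,\eta]$, with $\int g^2=1$. The map $(J\psi)(E)=g(H-E)\psi$ is an isometry with $HJ=JH$. Define

$$\Pi_1=J^\dagger\hat\theta J=\int g(H-E)\,\hat\theta_E\,g(H-E)\,dE.\tag{21}$$

Equation (18) bounds $[H,\Pi_1]$, and Eq. (19) gives $\Pi_1=J^\dagger PJ+O(\epsilon)$. By Plancherel's theorem and Eq. (4),

$$J^\dagger PJ=\int|\hat g(t)|^2e^{-iHt}Pe^{iHt}dt=P+O(\epsilon).$$

The spectrum of $\Pi_1$ therefore lies near $0$ and $1$. Let $\Pi$ be its spectral projector for the part near $1$. Writing $\Pi$ as a resolvent integral over a circle of radius $1/2$ gives $\|[O,\Pi]\|\le C\|[O,\Pi_1]\|$ for any $O$. Consequently,

$$\|\Pi-P\|\le C\epsilon,\qquad\|[H,\Pi]\|\le\beta\equiv Ce^{-(1-4\delta)S}.\tag{22}$$

Integration in time bounds the leakage:

$$\|(1-\Pi)e^{-iHt}\Pi\|\le\beta|t|,\qquad\|Qe^{-iHt}P\|\le C\epsilon+\beta|t|.\tag{23}$$

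We also need $\|[X,\Pi]\|\le C$. After Fourier transformation in $E$, the map $J$ becomes $\hat g(t)e^{iHt}$. Since $[H,k]$ is bounded,

$$e^{iHt}ke^{-iHt}=k+O(|t|),\qquad e^{iHt}re^{-iHt}=r+tk/a+O(|t|+t^2).$$

Thus $Jk-kJ$ and $Jr-\tilde rJ$ are bounded, where $\tilde r=r+i(k/a)\partial_E$. Furthermore,

$$[\tilde r,\hat\theta]=[r,\hat\theta]+\frac iak(\partial_E\hat\theta)+\frac ia[k,\hat\theta]\partial_E.$$

The operators $[X,\hat\theta]$ and $k(\partial_E\hat\theta)/a$ are bounded by Sec. III B, and $\partial_EJ$ is bounded. The claim follows.

Further commutators with $k$ or $H_B$ only add powers of $t$ and derivatives of $V$, $Y$, or $\theta$, so they are bounded too. Hence $\Pi$ and $e^{-iHt}$ preserve the space $\mathcal D$ of states on which all products of $k$, $H_B$, and at most one $r$ are defined. The identities below hold as quadratic forms on $\mathcal D$.

### F. Heisenberg equations

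For any operator, let $A_c=\Pi A\Pi+(1-\Pi)A(1-\Pi)$ and $A_o=A-A_c$. Taking the block-diagonal part of a commutator gives

$$[A_c,B_c]=[A,B]_c+i\Theta(A,B),\qquad\Theta(A,B)=i[A_o,B_o].\tag{24}$$

The bounded operators $\Theta(k_j,k_l)$, $\Theta(r_j,r_l)$, and $\Theta(r_j,k_l)$ are the position-space, momentum-space, and phase-space curvatures. No diagonalizing unitary is needed to define them. When expressed through Berry connections, they include the commutator of two connections, which is absent from the formulas of Ref. [4].

We have $H_c=k_c^2/2a+W_c+\mathcal V$, where $\mathcal V=(D+H_B+Y)_c+k_o^2/2a$. Writing $\dot X_c=i[H_c,X_c]$ and using Eq. (24), we find

$$\begin{aligned}\dot k_{c,j}&=-(\partial_jW)_c+i[\mathcal V,k_{c,j}]+\frac1{2a}\sum_l\{\Theta(k_j,k_l),k_{c,l}\}+\Theta(k_j,W),\\ \dot r_{c,j}&=\frac{k_{c,j}}a+i[\mathcal V,r_{c,j}]+\frac1{2a}\sum_l\{\Theta(r_j,k_l),k_{c,l}\}+\Theta(r_j,W).\end{aligned}\tag{25}$$

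For a uniform force these have the form found in Ref. [4], but here $W$ need not be a polynomial.

The true force and velocity differ from Eq. (25) by

$$i[H,X]-\dot X_c=i[H_o,X_o]+(i[H,X])_o.$$

The first term has norm at most $C\beta$. The second is bounded and connects different branches, so Eq. (23) controls its expectation value. For every normalized state in $\mathcal D$ that starts in one dressed branch and evolves with the full $H$,

$$\Big|\frac d{dt}\langle X\rangle-\langle\dot X_c\rangle\Big|\le C(1+|t|)\,e^{-(1-4\delta)S}.\tag{26}$$

Equations (22), (23), and (26), valid for arbitrarily small $\delta$ under assumptions 1–3, are our first main result.

They also justify the undressed equations. Define the blocks with $P$ instead of $\Pi$, and start in a bare branch. The term $i[H_o,X_c]$ dropped in Ref. [4] is off-diagonal, and its norm is at most $C\epsilon$ by Eq. (4). Equation (23) gives

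$$\Big|\frac d{dt}\langle X_c\rangle-\langle\dot X_c\rangle\Big|\le C\epsilon(\epsilon+\beta|t|).\tag{27}$$

This error stays of order $\epsilon^2$ for exponentially long times, while the curvature terms in Eq. (25) are of first order.

## IV. Particular cases

Let $t_*$ be the first time at which $\|Qe^{-iHt}P\|$ reaches $1/2$. Equation (23) implies $t_*\ge e^{(1-4\delta)S}/C$. We give two one-dimensional systems, with $M=3$ and any $\rho$, that saturate the two terms of $S$. We then consider traps.

### A. Momentum space tunneling

Take a closed system with $W=0$, so that we may choose $F$ small enough to have $S=2a\rho$. Let

$$v=(2+v_1\cos qx)\sigma_1,\qquad v_1=e^{-q\rho},\qquad q=2\sqrt{a^2+2a}.$$

Assumption 1 holds. For $v_1=0$ the dispersion is $k^2/2a\pm\sqrt{4+k^2}$. The upper state at $k=0$ and the lower states at $k=\pm q$ all have energy $2$. For large $a$, every other level of zero quasimomentum lies at least $4$ away.

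The modulation couples the upper state to one combination of the lower states, with matrix element $g_0=\frac12v_1[1+o(1)]$. Degenerate perturbation theory gives complete transfer at $t=\pi/2g_0$, with error $O(v_1+v_1^2t)=O(v_1)$. The modulation changes $P$ by $O(v_1)$. By continuity in quasimomentum, the transfer also occurs for normalizable packets. Since $q\le2a+2$,

$$t_*\le Ce^{2a\rho}.\tag{28}$$

### B. Position space tunneling

Fix $\gamma=F\tau$, a number $0<E_0<1$, and a small $\mu>0$, and let $F\to0$. Constants in this subsection may depend on these choices. We first omit $k^2/2a$, and rotate the spin axes so that $\alpha=\sigma_2$. With $x_0=(1-E_0)/F$, take

$$v=\sigma_1+v_3\sigma_3,\qquad v_3=\mu[1-\tanh\mu(x+x_0)+\tanh\mu(x-x_0)].$$

Assumption 1 holds because $D^2=1+(k\sigma_2+v_3\sigma_3)^2$. For $W$, take $Fx$ on $|x|\le x_0$, continue it by constants, and convolve with a Gaussian of variance $\rho^2$. Then assumption 2 holds. The map $\psi\mapsto\tilde\psi(x)=\sigma_2\psi(-x)$ reverses the signs of both $D$ and $W$.

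The left wall alone binds one state $\psi_0\propto\mathrm{sech}\,\mu(x+x_0)$, with $\sigma_1=1$ and energy $1$. The rest of its spectrum has modulus at least $\sqrt{1+\mu^2}$. The right wall binds the mirror state at energy $-1$.

Use a quadratic partition of unity on the scale $F^{-1/2}$, with one piece centered on each wall. On each piece, $W$ is constant and $D$ is a single-wall or uniform operator, up to $o(1)$. Apart from $\psi_0$, all these local spectra stay a fixed distance from $E_0$. Hence, for some $c>0$,

$$(D+W-E_0)^2\ge c-C|\psi_0\rangle\langle\psi_0|,\qquad\|(D+W-E_0)\psi_0\|=o(1).$$

It follows that $D+W$ has a simple, uniformly isolated eigenvalue $E_*=E_0+o(1)$, with eigenfunction $\psi=\psi_0+o(1)$. In particular, $Q\psi$ and $P\tilde\psi$ are $o(1)$.

We need a lower bound on $|\psi(0)|$. The eigenvalue equation is $\psi'=\mathsf A\psi$, with $\mathsf A=i\sigma_2(e-v)$ and $e=E_*-W$. Since $\mathsf A^2=1+v_3^2-e^2$ and $|v_3|\le\mu$,

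$$\|e^{\pm\ell\mathsf A}\|\le(1+C\ell)\exp\big[\ell\big(\sqrt{(1-e^2)_+}+\mu\big)\big].$$

Divide $[-x_0,0]$ into intervals of length $\ell=F^{-1/4}$. Except next to the wall, $\mathsf A'=O(F)$, and by Gronwall's inequality freezing $\mathsf A$ costs a factor $e^{CF\ell^3}$ per interval. The neighborhood of the wall costs $e^{C\ell}$. These factors and the prefactors multiply to $e^{o(1/F)}$. Because $\psi$ has weight of order one at the wall,

$$|\psi(0)|^2\ge\exp\Big[-\frac2F\Big(\int_{E_0}^1\sqrt{1-u^2}\,du+\mu+o(1)\Big)\Big].\tag{29}$$

Add a two-level environment with Pauli matrices $\Sigma_j$:

$$H_B=E_*\Sigma_3,\qquad Y=y_0e^{-x^2/\ell_0^2}\sigma_2\Sigma_1,\qquad y_0=Fe^{-2E_*\tau-\rho^2/\ell_0^2}.$$

Assumption 3 holds with $\nu=F$. The states $\psi\otimes{\downarrow}$ and $\tilde\psi\otimes{\uparrow}$ form an isolated degenerate level, with coupling

$$g_0=y_0\int e^{-x^2/\ell_0^2}\psi(-x)^\dagger\psi(x)\,dx.$$

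We have $|\psi(x)-\psi(0)|\le(e^{C|x|}-1)|\psi(0)|$. A small fixed $\ell_0$ therefore gives $|g_0|\ge y_0|\psi(0)|^2/C$, while $Y$ maps either state to a vector of norm at most $Cy_0|\psi(0)|$.

Eliminating all other levels corrects the states by $O(y_0)$ and the two-level Hamiltonian by $O(y_0^2|\psi(0)|^2)=o(|g_0|)$. The transfer at $t=\pi/2|g_0|$ is thus complete up to $o(1)$.

Choose $E_0=\sqrt{1-\gamma^2}$ if $\gamma<1$, and $E_0$ small otherwise. For small $\mu$ and $F$, Eq. (29) gives

$$t_*\le e^{(1+\delta)S_F}.\tag{30}$$

The propagators that include $k^2/2a$ converge strongly to the present one as $a\to\infty$. Equation (30) therefore also holds for all sufficiently large $a$.

Equations (28) and (30) are our second main result. Neither term of $S$ can be multiplied by a constant larger than one. Since $t_*$ refers only to $P$, no other choice of dressed branches close to $P$ can give a better exponent for this class of systems.

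### C. Harmonic confinement

Consider a closed system with $W=w_2r^2/2$ and $M\ge2$, in a state with energies below $E_1\ge0$. Define $r_0$ by $w_2r_0^2/2=E_1+a+M$, and suppose that $F=4w_2r_0$ and $1/a$ are small.

Continue $W$ linearly in $|r|$ beyond $4r_0$, convolve with a Gaussian of variance $\rho^2$, and subtract the resulting constant shift. The new potential $\tilde W$ satisfies assumption 2. It differs from $W$ by at most $Ce^{-r_0^2/C}$ for $|r|\le3r_0$, and by at most $Cr^2$ elsewhere.

For a normalized eigenfunction with $E\le E_1$, let $f$ be a bounded truncation of $e^{(|r|-r_0)_+}-1$. Since $H\ge W-a/2-M$,

$$\frac a2\|f\psi\|^2\le\langle f\psi|H-E|f\psi\rangle=\frac{\|\psi\nabla f\|^2}{2a},$$

which gives $\|f\psi\|\le1$. Comparison with the oscillator $k^2/4a+W-a-M$ shows that the number of these eigenfunctions is at most polynomial in $r_0$. Hence $\|(W-\tilde W)\psi(t)\|\le Ce^{-r_0}$ at all times. As $r_0\ge8a/F\ge S$, the leakage bounds (23) extend to these trapped states, with $\Pi$ built from $\tilde W$.

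## V. One-dimensional spiral

For the spiral of Ref. [4], with length scale $\lambda$ and $\Delta=\hbar\Omega/2$, put $k_s=1/(2\lambda\kappa)$. After a constant shift,

$$D=-k\sigma_3+\sigma_1\cos2k_sx+\sigma_2\sin2k_sx-k_s.$$

The rotation $e^{-ik_sx\sigma_3}$ takes $k$ to $k-k_s\sigma_3$ and $D$ to $\sigma_1-k\sigma_3$. Assumption 1 therefore holds for every $k_s$.

Consider the branches of $\sigma_1-\Gamma k\sigma_3$. In their real eigenbasis, $x_c=i\partial_k$ and $k_c=k\pm k_s\Gamma k/\sqrt{1+\Gamma^2k^2}$, so

$$\Theta(x,k)=\pm\frac{k_s\Gamma}{(1+\Gamma^2k^2)^{3/2}}.\tag{31}$$

The bare branches have $\Gamma=1$. Their curvature has norm $k_s$, so our results indeed cover arbitrarily large fixed curvature.

Without a force, the rotated Hamiltonian is $(k^2+k_s^2)/2a+\sigma_1-\Gamma k\sigma_3$, with $\Gamma=1+k_s/a$. Its branches decouple exactly for every $a$. Differentiating the known dispersion $(k^2+k_s^2)/2a\pm\sqrt{1+\Gamma^2k^2}$ twice and comparing with Eq. (31), we obtain

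$$\frac m{m_\pm^*(k)}=1+\Big(1+\frac a{k_s}\Big)\Theta(x,k).\tag{32}$$

At $k=0$ and to first order in $k_s$, this reduces to the value $1\pm(a+2k_s)$ of Ref. [4]. With the curvature of the exact branches, the relation holds at every momentum and pitch. A related formula for classical orbital motion appears in Ref. [7].

## VI. Summary and outlook

We have proved that Heisenberg equations with Berry-curvature operators describe strongly spin-orbit coupled atoms with exponential accuracy, even when the phase-space curvature is large. The exponent depends on the texture only through its gap and its width of analyticity. Tunneling in momentum and assisted tunneling in position cannot combine into a channel with a smaller exponent, and each channel attains its own bound.

The result has limits. Optimality refers to the class of systems, and a nonresonant system may remain adiabatic much longer. We have not evaluated the prefactors or the threshold for $\epsilon$. The SOC was taken to be strong, isotropic, and uniform, so the estimates do not cover position-dependent SOC or the single-minimum regime of Ref. [4], although Eq. (32) holds in that regime. Anisotropic SOC and interactions between atoms would be natural next steps.

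## References

1. D. Xiao, M.-C. Chang, and Q. Niu, Rev. Mod. Phys. **82**, 1959 (2010).
2. G. Sundaram and Q. Niu, Phys. Rev. B **59**, 14915 (1999).
3. Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).
4. J. Armaitis, J. Ruseckas, and E. Anisimovas, arXiv:1702.03298.
5. P. Gosselin and H. Mohrbach, Eur. Phys. J. C **64**, 495 (2009).
6. L. Maranzana, K. Shinada, Y.-M. Xie, S. Artyukhin, and N. Nagaosa, arXiv:2603.21262.
7. B. Barrera, N. Verma, R. Queiroz, A. Polkovnikov, and A. Chandran, arXiv:2611.13089.
8. G. Panati, H. Spohn, and S. Teufel, Adv. Theor. Math. Phys. **7**, 145 (2003).
9. H.-M. Stiepan and S. Teufel, arXiv:1201.4608.
10. G. Nenciu and V. Sordoni, J. Math. Phys. **45**, 3676 (2004).
11. G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).
12. G. A. Hagedorn and A. Joye, arXiv:math-ph/0309012; V. Betz and S. Teufel, arXiv:math-ph/0404021.
13. A. Martinez, J. Math. Phys. **35**, 3889 (1994); A. Martinez, S. Nakamura, and V. Sordoni, J. Funct. Anal. **191**, 297 (2002).
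14. Z. Szabó, S. Gehr, P. Facchi, K. Yuasa, D. Burgarth, and D. Lonigro, arXiv:2505.19904.
15. C. Zener, Proc. R. Soc. A **137**, 696 (1932).
16. R. Schützhold, H. Gies, and G. Dunne, Phys. Rev. Lett. **101**, 130404 (2008).
17. W. H. Miller, J. Chem. Phys. **61**, 1823 (1974).
18. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
19. J.-M. Barbaroux, J.-M. Combes, and P. D. Hislop, Helv. Phys. Acta **70**, 16 (1997).
20. C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).
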